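# The driven Wigner–Weisskopf model at all driving speeds: optimal error bounds with and without a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joye and Merkli approximated the dynamics of a slowly driven $d$-level atom coupled to a photon field with error $O(\varepsilon+\lambda^2+\lambda^4/\varepsilon)$, where $\varepsilon$ is the driving speed and $\lambda$ the coupling. We obtain the optimal error $O(\varepsilon+\lambda^2)$, with no relation between $\varepsilon$ and $\lambda$. It holds for their own approximation if the golden-rule rates are positive at the initial time. After an $\varepsilon$-independent renormalization of the energies, it holds with no condition on the rates. Only local regularity of the reservoir is needed. We deduce this from a theorem that needs neither a gap nor slow driving: the atom follows an instantaneous $d\times d$ generator with error $O(\lambda^2)$ along every driving path of bounded length, however long the path takes.

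## 1. The model and previous results

Let $\omega$ be a self-adjoint operator on a Hilbert space $\mathfrak h$, and let $G:\mathbb C^n\to\mathfrak h$ be linear. For a Hermitian $A\in M_d=\mathbb C^{d\times d}$, a matrix $B\in\mathbb C^{n\times d}$ and $\lambda\in\mathbb R$, set

$$
H_\lambda(A,B)=\begin{pmatrix}A&\lambda B^*G^*\\ \lambda GB&\omega\end{pmatrix}\quad\text{on }\mathbb C^d\oplus\mathfrak h .
$$

The correlation function and the self-energy of the reservoir are

$$
\gamma(x)=G^*e^{-ix\omega}G,\qquad F(E)=\lim_{\kappa\downarrow0}G^*(E+i\kappa-\omega)^{-1}G .
$$

The model of Joye and Merkli [JM] is the case $n=1$, $\mathfrak h=L^2(\mathbb R^3)$, $G1=g$, $B=\langle w,\cdot\rangle$. The adiabatic problem, for $0\le t\le1$, is

$$
i\varepsilon\,\partial_t\binom{z_\varepsilon}{f_\varepsilon}=H_\lambda(A(t),B(t))\binom{z_\varepsilon}{f_\varepsilon},\qquad z_\varepsilon(0)=z_0,\quad f_\varepsilon(0)=0,\quad \|z_0\|=1. \tag{1}
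$$

Suppose $A(t)$ has simple eigenvalues $\alpha_j(t)$. Choose normalized eigenvectors $\varphi_j(t)$ with $\langle\varphi_j,\dot\varphi_j\rangle=0$; this choice absorbs the Berry phase. Put $c_j=\langle\varphi_j(0),z_0\rangle$. For complex functions $\mathcal E=(\mathcal E_j)$ define

$$
z^{\rm ad}[\mathcal E](t)=\sum_{j=1}^d c_j\exp\Big(-\frac i\varepsilon\int_0^t\mathcal E_j\Big)\varphi_j(t).
$$

The golden-rule energies are

$$
\mathcal E_j^{\rm GR}=\alpha_j+\lambda^2\langle B\varphi_j,F(\alpha_j)B\varphi_j\rangle=:\alpha_j+\lambda^2(\widetilde\alpha_j-i\beta_j),\qquad \widetilde\alpha_j\in\mathbb R,\quad\beta_j\ge0 .
$$

To my knowledge, the best previous result on (1) is [JM, Theorem 2.1]:

$$
\sup_{0\le t\le1}\|z_\varepsilon(t)-z^{\rm ad}[\mathcal E^{\rm GR}](t)\|\le C\Big(\varepsilon+\lambda^2+\frac{\lambda^4}{\varepsilon}\Big). \tag{2}
$$

It assumes smooth $A$ and $B$, a gap between the $\alpha_j$, integrability of $x^2\gamma$ and $\gamma'$, and $|\gamma(x)|\le C(1+x)^{-m}$ with $m>2$. It gives no information when $\varepsilon\lesssim\lambda^4$. In particular, it says nothing about the limit $\varepsilon\to0$ at fixed coupling.

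Other related results are the following.

- Davies [D] treated the undriven multilevel atom. Davies and Spohn [DS] treated driven open systems in the regime $\varepsilon=\lambda^2$. Teretenkov [T] computed corrections for undriven multilevel models in the van Hove scaling.
- For a time-independent Hamiltonian and a simple embedded eigenvalue, the exponential law holds with error $O(\lambda^2)$ uniformly in time, without a golden-rule condition. This is due to Hunziker [H] in the analytic case, and to Jensen–Nenciu [JN] and Cornean–Jensen–Nenciu [CJN] in the smooth case. In that static setting, [CJN] needs less regularity than we do.
- The adiabatic theorems for resonances in [AF, EH] concern times short compared with the lifetime.
- Time-uniform or high-order Markov approximations for many-photon reservoirs appear in [Me, R1, R2]. I know of none that is uniform in the duration of the driving without some assumption on the relaxation.

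## 2. New results

We assume one of two hypotheses on the reservoir. For $J\subset\mathbb R$ write $J_\delta=\{E\in\mathbb R:\operatorname{dist}(E,J)<\delta\}$.

**(H1)** $\int_0^\infty(1+x^2)\|\gamma(x)\|\,dx<\infty$. In this case set $J=\mathbb R$, $\delta=1$, $\eta\equiv1$ and $\gamma_1=\gamma$.

**(H2)** $J$ is compact. There are $\delta>0$ and a Borel function $\eta:\mathbb R\to[0,1]$, equal to $1$ on $J_\delta$, such that $\gamma_1(x)=G^*\eta(\omega)e^{-ix\omega}G$ satisfies $\int_0^\infty(1+x^2)\|\gamma_1(x)\|\,dx<\infty$.

The assumptions of [JM] imply (H1). Hypothesis (H2) holds whenever the spectral measure $G^*1_{(\cdot)}(\omega)G$ has a $C^3$ density near $J$, whatever it is elsewhere. Indeed, for a smooth cutoff $\eta$ we then have $(1+|x|^3)\gamma_1\in L^2$, and Cauchy–Schwarz applies.

For example, (H2) covers the Ohmic reservoir $\omega=|k|$, $g(k)=|k|^{-1/2}e^{-|k|/2}$, for every compact $J\subset(0,\infty)$. Here $\gamma(x)=4\pi(1+ix)^{-2}$, which [JM] excludes.

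Put $G_1=\eta(\omega)G$ and $G_2=G-G_1$. For real $E$ with $\operatorname{dist}(E,J)\le\delta/2$,

$$
F(E)=-i\int_0^\infty e^{ixE}\gamma_1(x)\,dx+G^*(E-\omega)^{-1}G_2 . \tag{3}
$$

On this set $F$ is bounded and Lipschitz, and $\operatorname{Im}F\le0$.

Fix $b>0$. The admissible parameters are

$$
\mathcal A=\{(A,B):A=A^*,\ \sigma(A)\subset J,\ \|B\|\le b\}.
$$

**Theorem 1 (optimal adiabatic theorem).** Assume (H1) or (H2). Let $(A(t),B(t))\in\mathcal A$ for $0\le t\le1$, where $A$ is $C^2$ with simple eigenvalues and $B$ is Lipschitz. There are $\lambda_0,\varrho,C>0$ such that the following hold for all $|\lambda|\le\lambda_0$ and all $0<\varepsilon\le1$.

(a) For each $j$ and $t$, the equation

$$
\det\big(A(t)+\lambda^2B(t)^*F(\operatorname{Re}\mathcal E_j)B(t)-\mathcal E_j\big)=0 \tag{4}
$$

has exactly one solution $\mathcal E_j(t)$ with $|\mathcal E_j(t)-\alpha_j(t)|\le\varrho$. It satisfies $\operatorname{Im}\mathcal E_j\le0$ and $\mathcal E_j=\mathcal E_j^{\rm GR}+O(\lambda^4)$. Moreover,

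$$
\sup_{0\le t\le1}\|z_\varepsilon(t)-z^{\rm ad}[\mathcal E](t)\|\le C(\varepsilon+\lambda^2). \tag{5}
$$

(b) The approximation of [JM] satisfies

$$
\sup_{0\le t\le1}\|z_\varepsilon(t)-z^{\rm ad}[\mathcal E^{\rm GR}](t)\|\le C\Big(\varepsilon+\lambda^2+\frac{\lambda^4}{\varepsilon}\sum_{j:\ \beta_j(0)=0}|c_j|\Big).
$$

Part (b) contains (2), since both bounds are trivial for $|\lambda|>\lambda_0$. It removes the term $\lambda^4/\varepsilon$ whenever the initially occupied levels have $\beta_j(0)>0$. Evaluating the self-energy at the real part of the resonance, as in (4), is an idea taken from the static theory [JN, CJN].

The next theorem drops both the gap and the slowness of the driving. It is stated in physical time $s$. The *length* of an absolutely continuous path $[0,S]\ni s\mapsto(A(s),B(s))\in\mathcal A$ is

$$
V=\int_0^S\big(\|A'(s)\|+\|B'(s)\|\big)\,ds .
$$

**Theorem 2 (no gap, no golden-rule condition, any speed).** Assume (H$\nu$), where $\nu\in\{1,2\}$. There are $\lambda_0,C_0>0$ and, for $|\lambda|\le\lambda_0$, a map $K_\lambda:\mathcal A\to M_d$ with the following properties. All constants depend only on $d$, $b$ and the data in the hypothesis.

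(a) The map $(A,B)\mapsto K_\lambda(A,B)-A$ has supremum norm and Lipschitz constant $O(\lambda^2)$. If $P_\alpha$ are the spectral projections of $A$, then uniformly on $\mathcal A$,

$$
K_\lambda(A,B)=A+\lambda^2\sum_{\alpha\in\sigma(A)}B^*F(\alpha)BP_\alpha+O(\lambda^4).
$$

(b) Take any path as above, of any duration $S$, with $C_0\lambda^2(1+V)^\nu\le1$. Let $\psi=(z,f)$ and $u$ solve

$$
i\psi'=H_\lambda(A(s),B(s))\psi,\quad\psi(0)=(z_0,0);\qquad iu'=K_\lambda(A(s),B(s))u,\quad u(0)=z_0 .
$$

Then

$$
\sup_{0\le s\le S}\|z(s)-u(s)\|\le C_0\lambda^2(1+V)^\nu\|z_0\| .
$$

(c) Under (H1), the same bound holds for $\|f(s)-\tilde f(s)\|$, where

$$
\tilde f(s)=-i\lambda\int_0^se^{-i(s-s')\omega}GB(s')u(s')\,ds' .
$$

Length does not depend on parametrization. So for problem (1) the error is $O(\lambda^2)$ for every $\varepsilon>0$, even through level crossings and degeneracies. For constant $(A,B)$, the bound holds for all times, uniformly in the level spacings.

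We also improve the description of the emitted photon. Write $\widehat\gamma(\alpha)=(2\pi)^{-1/2}\int_{\mathbb R}e^{i\alpha x}\gamma(x)\,dx$.

**Corollary 3.** In Theorem 1, assume (H1), $n=1$, $z_0=\varphi_j(0)$ and $\beta_j(0)>0$. Let $\mathcal O$ be a bounded operator commuting with $\omega$, such that $\gamma_{\mathcal O}(x)=G^*\mathcal Oe^{-ix\omega}G$ belongs to $L^1(\mathbb R)$. Then for $0<t\le1$,

$$
\langle f_\varepsilon(t),\mathcal Of_\varepsilon(t)\rangle\longrightarrow\frac{\widehat\gamma_{\mathcal O}(\alpha_j(0))}{\widehat\gamma(\alpha_j(0))}\qquad\text{as }\lambda\to0,\ \ \varepsilon/\lambda^2\to0 .
$$

For bounded test functions, this removes the restriction $\lambda^3/\varepsilon\to0$ from [JM, Theorem 2.4(A)]. It also weakens their condition $\inf_t\beta_j(t)>0$.

**Proposition 4 (optimality).**

(i) The order $\lambda^2$ in Theorem 2(b) cannot be improved by any choice of $K_\lambda$. There is a model of [JM] for which the left side of (5) is at least $c(\varepsilon+\lambda^2)$.

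(ii) There is a model of [JM] for which the left side of (2) is at least $c\min(1,\lambda^4/\varepsilon)-C(\varepsilon+\lambda^2)$. So the energies must in general be renormalized.

(iii) For every $q<2$, Theorem 2(b) becomes false if the weight $1+x^2$ in (H1) is replaced by $(1+x)^q$, whatever continuous maps $K_\lambda$ are used.

We do not claim that $K_\lambda$ is unique or dissipative, or that the second moment is necessary for Theorem 1.

**Method.** Formally, an exact time-local generator would solve

$$
K=A-i\lambda^2\int_0^\infty B^*\gamma(x)B\,e^{ixK}\,dx .
$$

For analytic self-energies, this is the operator-root equation studied in [MM]. In our setting the integral diverges in general, because $e^{ixK}$ grows exponentially.

We replace $e^{ixK}$ by a bounded matrix that inverts $e^{-ixK}$ only on the modes that have not yet decayed. A telescoping argument bounds the resulting defect in $L^1$ of time, independently of $S$. Stability then follows from the unitarity of the full dynamics.

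## 3. A bounded substitute for backward evolution

In this section $C_d$ denotes constants depending only on $d$. Let $\mathbb B=\{T\in M_d:\|T\|\le4\}$. The averaging over contours in the next lemma is inspired by Mather's proof of the division theorem [Ma]; see [De] for matrix versions of that theorem.

**Lemma 5.** There is a Lipschitz map $\mathcal R:\mathbb B\to M_d$ such that, with $Q(T)=1-\mathcal R(T)T$:

1. For every integer $k\ge0$, the map $T\mapsto Q(T)T^k$ has supremum norm and Lipschitz constant at most $C_d2^{-k}$.
2. If $Ty=\tau y$ and $|\tau|\ge1/2$, then $\mathcal R(T)y=\tau^{-1}y$.

*Proof.* Fix distinct radii $r_0,\dots,r_d\in(1/4,1/2)$ and set

$$
\sigma_l(T)=\min_{|\zeta|=r_l,\ \|y\|=1}\|(T-\zeta)y\| .
$$

Each $\sigma_l$ is $1$-Lipschitz. Since $T$ has at most $d$ eigenvalues, some $\sigma_l(T)$ is positive. By compactness, $c=\min_{\mathbb B}\max_l\sigma_l>0$. Hence

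$$
\theta_l=\frac{(\sigma_l-c/2)_+}{\sum_{l'}(\sigma_{l'}-c/2)_+}
$$

is a Lipschitz partition of unity on $\mathbb B$.

If $|\zeta|=r_l$ and $\theta_l(T)\ne0$, then $\|(T-\zeta)^{-1}\|\le2/c$. Define $\theta_l(T)(T-\zeta)^{-1}$ to be zero where $\theta_l(T)=0$. By the resolvent identity, this function of $T$ is bounded and Lipschitz, uniformly in $|\zeta|=r_l$. Set

$$
\mathcal R(T)=\sum_l\frac{\theta_l(T)}{2\pi i}\oint_{|\zeta|=r_l}(T-\zeta)^{-1}\frac{d\zeta}{\zeta}.
$$

Property 2 is Cauchy's formula. The identity $(T-\zeta)^{-1}T=1+\zeta(T-\zeta)^{-1}$ gives

$$
Q(T)T^k=\sum_l\frac{\theta_l(T)}{2\pi i}\oint_{|\zeta|=r_l}\zeta^k(\zeta-T)^{-1}d\zeta .
$$

Property 1 follows because $r_l<1/2$. ∎

For $x\ge0$ and $Z\in M_d$, let $m(x,Z)=\max_{0\le y\le x}\|e^{-iyZ}\|$ and

$$
R(x,Z)=\min\{1,(3-m(x,Z))_+\}\;\mathcal R(e^{-ixZ}),
$$

with $R(x,Z)=0$ when $m(x,Z)\ge3$. The function $R$ is continuous, and

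$$
\|R(x,Z)\|\le C_d,\qquad\|R(x,Z)-R(x,\tilde Z)\|\le C_d\,x\,\|Z-\tilde Z\| . \tag{6}
$$

To see the second bound, consider the open set $\{m(x,\cdot)<4\}$. There Duhamel's formula gives $\|e^{-iyZ}-e^{-iy\tilde Z}\|\le16x\|Z-\tilde Z\|$ for $0\le y\le x$, so both factors of $R$ are $C_dx$-Lipschitz. On the open set $\{m(x,\cdot)>3\}$, $R$ vanishes. These two sets cover the convex space $M_d$, so the local Lipschitz bound is global.

The next lemma is the key estimate. Its right side does not involve $S$, the decay rates or the level spacings.

**Lemma 6.** Let $K:[0,S]\to M_d$ be absolutely continuous, with $m(S,K(s))\le2$ for all $s$. Let $iu'=Ku$ on $[0,S]$, and set $u(s)=0$ for $s<0$. Put $M=\max_{[0,S]}\|u\|$ and $V_K=\int_0^S\|K'\|$. Then for every $x>0$,

$$
\int_0^S\|u(s-x)-R(x,K(s))u(s)\|\,ds\le C_dM(x+x^2V_K).
$$

*Proof.* By (6), the interval $[0,\min(x,S)]$ contributes at most $C_dMx$. It remains to treat $x<S$ and $s\in[x,S]$.

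Put $T(s)=e^{-ixK(s)}$. The hypothesis on $m$ gives $R(x,K(s))=\mathcal R(T(s))$. Let $\ell(s)=\int_{s-x}^s\|K'\|$, so that $\int_x^S\ell\le xV_K$. Duhamel's formula gives

$$
\|T(s)-T(s-x)\|\le4x\ell(s),\qquad\|u(s)-T(s)u(s-x)\|\le2Mx\ell(s). \tag{7}
$$

By the second bound, the integrand is at most

$$
\|Q(T(s))u(s-x)\|+C_dMx\ell(s). \tag{8}
$$

Define $N(T,y)=\sum_{k\ge0}\|Q(T)T^ky\|$. Lemma 5 gives

$$
0\le N(T,y)\le C_d\|y\|,\qquad|N(T,y)-N(\tilde T,\tilde y)|\le C_d\big(\|y-\tilde y\|+\|T-\tilde T\|\,\|y\|\big).
$$

Also, $\|Q(T)y\|=N(T,y)-N(T,Ty)$. Write $\mathcal N(s)=N(T(s),u(s))$. Using both bounds in (7), we obtain

$$
\|Q(T(s))u(s-x)\|\le\mathcal N(s-x)-\mathcal N(s)+C_dMx\ell(s).
$$

Since $\mathcal N\ge0$,

$$
\int_x^S\big(\mathcal N(s-x)-\mathcal N(s)\big)ds\le\int_0^x\mathcal N\le C_dMx .
$$

Integrating (8) over $[x,S]$ completes the proof. ∎

## 4. Proof of Theorem 2

### 4.1 The generator

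Let $\mathcal D$ be the set of matrices within distance $\delta/2$ of some Hermitian matrix with spectrum in $J$. For $Z\in\mathcal D$ and $E\in\mathbb R\setminus J_\delta$, we have $\|(Z-E)^{-1}\|\le2/\delta$.

Let $(e_k)$ be the standard basis of $\mathbb C^d$. Define $X(Z,B):\mathbb C^d\to\mathfrak h$ by

$$
X(Z,B)y=\sum_kh_k(\omega)G_2Be_k,\qquad h_k(E)=\begin{cases}\langle e_k,(Z-E)^{-1}y\rangle,&E\notin J_\delta,\\0,&E\in J_\delta.\end{cases}
$$

Under (H1), $X=0$. In either case, the resolvent identity shows that $X$ is bounded and Lipschitz on $\mathcal D\times\{\|B\|\le b\}$.

The functions $Eh_k(E)$ are bounded, so the range of $X$ lies in the domain of $\omega$. It also lies in the range of $1_{\mathbb R\setminus J_\delta}(\omega)$. Since $G_2=1_{\mathbb R\setminus J_\delta}(\omega)G_2$, we have

$$
XZ-\omega X=G_2B. \tag{9}
$$

Set

$$
\Sigma(Z,B)=-i\int_0^\infty B^*\gamma_1(x)B\,R(x,Z)\,dx+B^*G^*X(Z,B).
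$$

By (6), $\Sigma$ is bounded and Lipschitz on $\mathcal D\times\{\|B\|\le b\}$. For small $\lambda_0$, the map $Z\mapsto A+\lambda^2\Sigma(Z,B)$ is therefore a $\frac12$-contraction of the ball $\|Z-A\|\le\delta/2$. We define $K_\lambda(A,B)$ as its fixed point:

$$
K=A+\lambda^2\Sigma(K,B). \tag{10}
$$

Subtracting two copies of (10) gives

$$
\|K-\tilde K\|\le2\|A-\tilde A\|+C\lambda^2\|B-\tilde B\| .
$$

Hence $K-A=\lambda^2\Sigma(K,B)$ has norm and Lipschitz constant $O(\lambda^2)$, and $K=A+\lambda^2\Sigma(A,B)+O(\lambda^4)$.

Lemma 5(2) gives $R(x,A)=e^{ixA}$. By (3), it follows that $\Sigma(A,B)=\sum_\alpha B^*F(\alpha)BP_\alpha$. This proves (a).

### 4.2 Photons far from resonance

Fix a path of length $V$ and write $H(s)=H_\lambda(A(s),B(s))$. This operator is $0\oplus\omega$ plus a bounded, norm-continuous, self-adjoint term. So it has a unitary propagator $U(s,s')$, given by the Dyson series.

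Let $P$ be the projection onto $\mathbb C^d$, and let $P_{\rm far}=0\oplus1_{\mathbb R\setminus J_\delta}(\omega)$.

**Lemma 7.** Under (H2), $\|PU(s,s')P_{\rm far}\|\le C|\lambda|(1+V)$ for $0\le s'\le s\le S$.

*Proof.* Choose $\chi\in C_c^\infty(J_\delta)$ with $\chi=1$ on $J$. For bounded self-adjoint $Y$, put $\Phi(Y)=\chi((0\oplus\omega)+Y)$.

By Duhamel's formula, the first two derivatives of $Y\mapsto e^{-ix((0\oplus\omega)+Y)}$ are bounded by $|x|$ and $x^2$. Writing $\chi$ as a Fourier integral shows that $D\Phi$ and $D^2\Phi$ are bounded.

For every admissible $A$, the operator $\Phi(A\oplus0)$ equals $\chi_0:=1\oplus\chi(\omega)$. Let $\lambda W_B$ be the off-diagonal part of $H_\lambda(A,B)$. Then

$$
\chi(H_\lambda(A,B))-\chi_0=\int_0^\lambda D\Phi\big((A\oplus0)+\mu W_B\big)[W_B]\,d\mu .
$$

As a function on $\mathcal A$, this has norm and Lipschitz constant at most $C|\lambda|$.

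The propagator $U(s,s')$ is a norm limit of products of factors $e^{-i(s_{k+1}-s_k)H(s_k)}$. Each factor commutes with $\chi(H(s_k))$. Telescoping gives

$$
\|\chi(H(s))U(s,s')-U(s,s')\chi(H(s'))\|\le C|\lambda|V .
$$

Therefore $\|[\chi_0,U(s,s')]\|\le C|\lambda|(1+V)$. Finally, $P\chi_0=P$ and $\chi_0P_{\rm far}=0$, so $PUP_{\rm far}=P[\chi_0,U]P_{\rm far}$. ∎

### 4.3 An a priori estimate

Write $K(s)=K_\lambda(A(s),B(s))$ and $X(s)=X(K(s),B(s))$. Both are absolutely continuous, and $\int_0^S(\|K'\|+\|X'\|)\le CV$. Assume for now that

$$
m(S,K(s))\le2\qquad\text{for all }s\in[0,S]. \tag{11}
$$

Let $M=\max_{[0,S]}\|u\|$. Consider the trial state $\Psi=(u,f_1+f_2)$, where

$$
f_1(s)=-i\lambda\int_0^se^{-i(s-s')\omega}G_1B(s')u(s')\,ds',\qquad f_2(s)=\lambda X(s)u(s).
$$

We read the field equations in the interaction picture of $\omega$, where all the functions involved are absolutely continuous. By the definition of $f_1$ and by (9),

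$$
if_1'=\omega f_1+\lambda G_1Bu,\qquad if_2'=\omega f_2+\lambda G_2Bu+i\lambda X'u .
$$

Hence $i\Psi'-H\Psi=(r,\,i\lambda X'u)$, with $r=(K-A)u-\lambda B^*G^*(f_1+f_2)$. By (10), the terms of $r$ containing $X$ cancel. Setting $Bu=0$ at negative times, we are left with

$$
r(s)=i\lambda^2\int_0^\infty B(s)^*\gamma_1(x)\big[B(s-x)u(s-x)-B(s)R(x,K(s))u(s)\big]dx .
$$

For $x<S$ we have $\int_x^S\|B(s)-B(s-x)\|\,ds\le xV$. Together with Lemma 6, this yields

$$
\int_0^S\|r\|\le C\lambda^2M\int_0^\infty\|\gamma_1(x)\|\,(x+xV+x^2V)\,dx\le C\lambda^2M(1+V).
$$

Duhamel's formula reads

$$
\Psi(s)-\psi(s)=U(s,0)\binom{0}{\lambda X(0)z_0}-i\int_0^sU(s,s')\binom{r(s')}{i\lambda X'(s')u(s')}ds' .
$$

Under (H1), $X=0$, and unitarity gives $\|\Psi(s)-\psi(s)\|\le C\lambda^2M(1+V)$.

Under (H2), apply $P$ to the formula. The terms containing $X$ and $X'$ lie in the range of $P_{\rm far}$. By Lemma 7, they contribute at most $C|\lambda|(1+V)\cdot|\lambda|M(1+V)$.

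In both cases, (11) implies

$$
\sup_{[0,S]}\|z-u\|\le C_1\lambda^2(1+V)^\nu M. \tag{12}
$$

Under (H1), the same bound holds for $\|f-\tilde f\|$, because then $\tilde f=f_1$.

### 4.4 Removing the assumption (11)

Decrease $\lambda_0$ so that $2C_1\lambda_0^2<1$. We claim that

$$
\sup_{y\ge0}\|e^{-iyK_\lambda(A,B)}\|\le2\qquad\text{for all }(A,B)\in\mathcal A. \tag{13}
$$

Suppose not, and let $S$ be the first time at which this norm equals $2$. The constant path on $[0,S]$ satisfies (11), with $V=0$ and $M\le2\|z_0\|$. Since $\|z(S)\|\le\|z_0\|$, estimate (12) gives

$$
\|e^{-iSK_\lambda(A,B)}\|\le1+2C_1\lambda^2<2,
$$

a contradiction. This proves (13), so (11) holds for every path.

Now (12) gives $M\le\|z_0\|+C_1\lambda^2(1+V)^\nu M$. Take $C_0=2C_1$. If $C_0\lambda^2(1+V)^\nu\le1$, then $M\le2\|z_0\|$. Substituting this in (12) proves (b) and (c). ∎

## 5. Proof of Theorem 1

Let $\varrho\in(0,\delta/2]$ be at most one third of the smallest gap of $A(t)$ on $[0,1]$. We decrease $\lambda_0$ as needed, always independently of $\varepsilon$.

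For small $Y\in M_d$, the matrix $A(t)+Y$ has exactly one eigenvalue in the disc $|\zeta-\alpha_j(t)|\le\varrho$, and it is simple. By the Riesz formula, this eigenvalue and its projection are $C^2$ functions of $(t,Y)$.

**Step 1: the energies.** For real $E$ with $|E-\alpha_j(t)|\le\varrho$, let $\Lambda_j(t,E)$ be this eigenvalue for $Y=\lambda^2B^*F(E)B$. Then $\Lambda_j=\alpha_j+O(\lambda^2)$, and $\Lambda_j$ is $C\lambda^2$-Lipschitz in $E$.

So $\zeta\mapsto\Lambda_j(t,\operatorname{Re}\zeta)$ is a $\frac12$-contraction of the disc. Its fixed point is the unique solution $\mathcal E_j(t)$ of (4) in the disc, and it is continuous in $t$.

Since $\operatorname{Im}F\le0$, we have $\operatorname{Im}\mathcal E_j\le0$. First-order perturbation theory and the Lipschitz bound on $F$ give $\mathcal E_j=\mathcal E_j^{\rm GR}+O(\lambda^4)$.

**Step 2: reduction to finite dimensions.** Put $K(t)=K_\lambda(A(t),B(t))$. Let $\mathcal U(t,t')$ be the propagator of $i\varepsilon\dot u=K(t)u$.

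The path $s\mapsto(A(\varepsilon s),B(\varepsilon s))$, $0\le s\le1/\varepsilon$, has length independent of $\varepsilon$. Applying Theorem 2 to it and to its subpaths gives

$$
\|z_\varepsilon(t)-\mathcal U(t,0)z_0\|\le C\lambda^2,\qquad\|\mathcal U(t,t')\|\le2\quad(0\le t'\le t\le1). \tag{14}
$$

**Step 3: adiabatic following.** Let $\mu_j(t)$ and $\Pi_j(t)$ be the eigenvalue and projection of $K(t)$ near $\alpha_j(t)$. Put $\psi_j=\Pi_j\varphi_j$.

By Theorem 2(a), $Y=K-A$ satisfies $\|Y\|+\|\dot Y\|\le C\lambda^2$ almost everywhere. The $C^2$ dependence on $(t,Y)$ then gives

$$
|\mu_j-\alpha_j|+\|\psi_j-\varphi_j\|+\|\dot\psi_j-\dot\varphi_j\|\le C\lambda^2 .
$$

By (13), $\operatorname{Im}\mu_j\le0$. So $a_j(t)=\exp(-\frac i\varepsilon\int_0^t\mu_j)$ satisfies $|a_j|\le1$.

We use the standard first adiabatic corrector (cf. [ASY]). Since $\dot\varphi_j\perp\varphi_j$, there is a $C^1$ function $y_j\perp\varphi_j$ with $(A-\alpha_j)y_j=i\dot\varphi_j$. Then

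$$
(i\varepsilon\partial_t-K)\big[a_j(\psi_j+\varepsilon y_j)\big]=\varepsilon a_j\big[i\dot\psi_j+(\mu_j-K)y_j+i\varepsilon\dot y_j\big]=O\big(\varepsilon(\lambda^2+\varepsilon)\big).
$$

Duhamel's formula and (14) give

$$
\|\mathcal U(t,0)\varphi_j(0)-a_j(t)\varphi_j(t)\|\le C(\varepsilon+\lambda^2). \tag{15}
$$

**Step 4: replacing $\mu_j$ by $\mathcal E_j$.** Fix $t$ and write $\mu_j=E-i\Gamma$, with $E$ real and $\Gamma\ge0$. We show that

$$
|\mu_j-\mathcal E_j|\le C\lambda^2\Gamma. \tag{16}
$$

If $\Gamma x\le\log2$, then (13) and Lemma 5(2) give $R(x,K)\psi_j=e^{ixE}e^{\Gamma x}\psi_j$. If $\Gamma x>\log2$, we use $\|R\|\le C_d$. In both cases,

$$
\|R(x,K)\psi_j-e^{ixE}\psi_j\|\le C\Gamma x .
$$

Also,

$$
X(K,B)\psi_j=(\mu_j-\omega)^{-1}G_2B\psi_j=(E-\omega)^{-1}G_2B\psi_j+O(\Gamma).
$$

Apply (10) to $\psi_j$ and use (3). This gives

$$
\|(A+\lambda^2B^*F(E)B-\mu_j)\psi_j\|\le C\lambda^2\Gamma .
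$$

Now apply the Riesz projection belonging to $\Lambda_j(t,E)$. It is uniformly bounded and maps $\psi_j$ to a vector of norm at least $\frac12$. Hence $|\Lambda_j(t,E)-\mu_j|\le C\lambda^2\Gamma$. By Step 1,

$$
|\mu_j-\mathcal E_j|\le C\lambda^2\Gamma+|\Lambda_j(t,E)-\Lambda_j(t,\operatorname{Re}\mathcal E_j)|\le C\lambda^2\Gamma+\tfrac12|\mu_j-\mathcal E_j| ,
$$

which proves (16).

Let $I=\varepsilon^{-1}\int_0^t\Gamma\ge0$. For small $\lambda$, (16) implies

$$
\Big|e^{-\frac i\varepsilon\int_0^t\mathcal E_j}-a_j(t)\Big|\le e^{-I}\big(e^{C\lambda^2I}-1\big)\le C\lambda^2Ie^{-I/2}\le C\lambda^2 .
$$

Together with (14) and (15), this proves (5).

**Step 5: part (b).** We use the inequality $|e^a-e^{a'}|\le|a-a'|e^{\max(\operatorname{Re}a,\operatorname{Re}a')}$. Both $\mathcal E_j$ and $\mathcal E_j^{\rm GR}$ have nonpositive imaginary part, and they differ by $O(\lambda^4)$. So the corresponding exponentials always differ by at most $C\lambda^4/\varepsilon$.

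Suppose $\beta_j(0)>0$. Then both imaginary parts are at most $-c\lambda^2$ on a fixed interval $[0,t_0]\subset[0,1]$. Since $\min(t,t_0)\ge t_0t$ on $[0,1]$, the exponentials differ by at most

$$
C\,\frac{\lambda^4t}{\varepsilon}\,e^{-ct_0\lambda^2t/\varepsilon}\le C'\lambda^2 .
$$

Part (b) now follows from (5). ∎

## 6. Proof of Corollary 3

Write $\alpha=\alpha_j(0)$, $\beta=\beta_j(0)$ and $v=B(0)\varphi_j(0)\in\mathbb C$. Then $2\beta=\sqrt{2\pi}\,|v|^2\widehat\gamma(\alpha)$. Fix $L>0$ and let $t_1=L\varepsilon/\lambda^2$. In the limit considered, $t_1\to0$.

First we bound the emission after $t_1$. Split the integral defining $\tilde f$ at the slow time $t_1$. Apply Theorem 2(c) on $[0,t]$, on $[0,t_1]$, and on $[t_1,t]$ with initial vector $\mathcal U(t_1,0)z_0$. The last application bounds the second part of the integral by $2\|\mathcal U(t_1,0)z_0\|$. Thus

$$
\|f_\varepsilon(t)-e^{-i(t-t_1)\omega/\varepsilon}f_\varepsilon(t_1)\|\le2\|\mathcal U(t_1,0)z_0\|+C\lambda^2\longrightarrow2e^{-\beta L}, \tag{17}
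$$

where the limit follows from (14) and Theorem 1(b).

Next put $h(s)=B(\varepsilon s)z_\varepsilon(\varepsilon s)$ for $0\le s\le L/\lambda^2$, and $h(s)=0$ otherwise. Integrating the field equation gives

$$
\langle f_\varepsilon(t_1),\mathcal Of_\varepsilon(t_1)\rangle=\int_0^L\!dy\int_{\mathbb R}\!dx\;\gamma_{\mathcal O}(x)\,\overline{h(y/\lambda^2)}\,h(y/\lambda^2-x).
$$

The function $h$ is uniformly bounded. For fixed $x$ and $0<y<L$, Theorem 1(b) gives

$$
\overline{h(y/\lambda^2)}\,h(y/\lambda^2-x)\longrightarrow|v|^2e^{-2\beta y}e^{i\alpha x}.
$$

By dominated convergence, the double integral tends to $(1-e^{-2\beta L})\,\widehat\gamma_{\mathcal O}(\alpha)/\widehat\gamma(\alpha)$. Since $\mathcal O$ is bounded and commutes with $\omega$, we conclude by using (17) and letting $L\to\infty$. ∎

## 7. Proof of Proposition 4

Unless stated otherwise, $d=n=1$, $A=\alpha$, $B=1$ and $z_0=1$. In (i) and (ii), $\alpha>0$ is constant and the reservoir has a nonzero spectral density $\rho\in C_c^\infty(0,\infty)$. Such a reservoir is realized in [JM] by $\omega=|k|$ and a radial $g$.

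**(i)** Uniformly for $0\le s\le1$, the Dyson series gives

$$
z(s)=e^{-i\alpha s}\big(1-\lambda^2D(s)+O(\lambda^4)\big),\qquad D(s)=\int_0^s(s-x)e^{i\alpha x}\gamma(x)\,dx .
$$

As $s\to0$, we have $D(2s)-2D(s)\sim\gamma(0)s^2$, and $\gamma(0)>0$. So there is a fixed $s_0\le\frac12$ with $|z(2s_0)-z(s_0)^2|\ge c\lambda^2$ for small $\lambda$.

On the other hand, suppose $\sup_{[0,1]}|z(s)-e^{-isK}|=\kappa\le1$ for some $K\in\mathbb C$. Then $|z(2s_0)-z(s_0)^2|\le4\kappa$. Hence $\kappa\ge c\lambda^2/4$, whatever $K$ is.

Now add two levels that are not coupled to the field. Give them the Hamiltonian $\Omega(t)\operatorname{diag}(\alpha+1,\alpha+3)\Omega(t)^{T}$, where $\Omega(t)$ is the rotation by angle $t$. In the rotating frame their equation has constant coefficients. The transition amplitude between the two levels has modulus

$$
\frac{\varepsilon}{\sqrt{1+\varepsilon^2}}\,\Big|\sin\frac{t\sqrt{1+\varepsilon^2}}{\varepsilon}\Big| ,
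$$

whose maximum on $[0,1]$ is at least $\varepsilon/2$. For $z_0=(\varphi_1(0)+\varphi_2(0))/\sqrt2$, the left side of (5) is therefore at least $c(\varepsilon+\lambda^2)$.

**(ii)** Take $\alpha<\min\operatorname{supp}\rho$. Near $\alpha$, the function $F(E)=\int\rho(E')(E-E')^{-1}dE'$ is real, with $F<0$ and $F'<0$. Equation (4) becomes $\mathcal E=\alpha+\lambda^2F(\mathcal E)$. So $\mathcal E$ and $\mathcal E^{\rm GR}$ are real, and

$$
\mathcal E-\mathcal E^{\rm GR}=\lambda^4F(\alpha)F'(\alpha)+O(\lambda^6).
$$

Hence $\sup_{[0,1]}|z^{\rm ad}[\mathcal E]-z^{\rm ad}[\mathcal E^{\rm GR}]|\ge c\min(1,\lambda^4/\varepsilon)$. The claim follows from (5).

**(iii)** Choose $p$ with $\max(1,q)<p<2$. Let $\omega$ be multiplication by $E$ on $L^2(0,\infty)$, and let $g(E)=E^{p/2}e^{-E/2}$. Then $|\gamma(x)|=c_p(1+x^2)^{-(p+1)/2}$, so $(1+x)^q\gamma$ is integrable on $(0,\infty)$.

Suppose some continuous maps $K_\lambda$ give $|z-u|\le C\lambda^2$ for all small $\lambda$ and all paths $\alpha(s)$ of length at most $1$.

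First take $\alpha<0$ constant. The equation $\mu=\alpha+\lambda^2\int g^2(\mu-E)^{-1}dE$ has a root $\mu<\alpha$. It gives an eigenvector $(1,\lambda(\mu-\omega)^{-1}g)$ of $H_\lambda$. For small $\lambda$, uniformly in $\alpha$, its squared norm is at most

$$
1+\lambda^2\int_0^\infty E^{p-2}e^{-E}dE\le\tfrac43 .
$$

The state $(1,0)$ thus has weight at least $\frac34$ on this eigenvector. So $\frac12\le|z(s)|\le1$ for all $s$. For small $\lambda$, this forces $K_\lambda(\alpha,1)$ to be real for every $\alpha<0$.

Consequently, $|u|\equiv1$ along any path in $(-\infty,0)$. If such a path has length at most $1$, then

$$
\|f(S)\|^2=1-|z(S)|^2\le2C\lambda^2 .
$$

Fix the path, divide by $\lambda^2$ and let $\lambda\to0$. With $\vartheta(s)=\int_0^s\alpha$, we obtain

$$
\int_0^\infty g(E)^2\,\Big|\int_0^Se^{iEs-i\vartheta(s)}ds\Big|^2dE\le2C. \tag{18}
$$

For an integer $N\ge1$, take

$$
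\alpha(s)=\frac1N\Big(-\frac12+\frac14\cos\frac sN\Big),\qquad S=2\pi N^2 .
$$

This path is negative and has length $1$. For $E=(\frac12+y)/N$, the inner integral in (18) equals

$$
N\,\Theta(y)\sum_{k=0}^{N-1}e^{2\pi iky},\qquad\Theta(y)=\int_0^{2\pi}e^{i(1+y)\sigma-\frac i4\sin\sigma}d\sigma .
$$

We have $\operatorname{Re}\Theta(0)=\int_0^{2\pi}\sin\sigma\,\sin(\tfrac14\sin\sigma)\,d\sigma>0$. So for large $N$ and $|y|\le1/(8N)$, the inner integral has modulus at least $cN^2$.

These values of $E$ fill an interval of length $1/(4N^2)$, on which $g^2\ge cN^{-p}$. The left side of (18) is therefore at least $cN^{2-p}$. This tends to infinity with $N$, a contradiction. ∎
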